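# A Re-solving Policy with Logarithmic Loss for Network Revenue Management with Strategic Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a seller who posts prices for products that share limited resources. Customers are forward looking and may postpone a purchase in the hope of a markdown. Earlier policies with near-optimal guarantees remove this incentive by never lowering a price. We show that with one product, the best loss attainable in that way is $\Theta(\log^2 T)$, where $T$ scales demand and capacity. We then give a re-solving policy that moves prices in both directions and loses only $O(\log T)$ in every equilibrium. This order cannot be improved, even for myopic customers. The guarantee covers resource networks, substitution among products, and private waiting costs unknown to the seller. When each customer wants one given product, it holds against the optimal dynamic mechanism.

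## 1. Introduction

Dynamic pricing of a fixed inventory (Gallego and van Ryzin 1994, 1997) is a basic model of revenue management. Its standard analysis assumes that customers are *myopic*: they buy on arrival or leave. For such customers, adjusting prices to realized sales brings revenue within $O(\log T)$ of the fluid upper bound. In this paper we show that the same rate is attainable when customers time their purchases strategically.

In the problem we study, a seller commits to a pricing policy for a finite season. Customers arrive at random with private valuations, and each may buy, leave, or wait at a private cost. The value of waiting depends on future prices, which depend on what the other customers do. Revenue is therefore determined by an equilibrium, which may be neither unique nor explicit.

Airline tickets illustrate the difficulty. An airline that cuts fares when bookings are slow gives travelers a reason to wait. Their waiting slows bookings further and can trigger the very cut they hoped for.

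### 1.1. Fluid approximation and monotone prices

The fluid approximation replaces demand by its mean. With myopic customers, the static prices it prescribes lose $O(\sqrt T)$. Jasin (2014) reduced the loss to $O(\log T)$ by re-solving, and also by a linear price correction. Wang and Wang (2022) showed in a discrete-time model that a logarithmic gap to the fluid value is unavoidable.

For strategic customers, Chen, Farias and Trichakis (2019) showed that the fluid value bounds the revenue of every dynamic mechanism. It follows that static prices lose $O(\sqrt T)$. Their model allows a network, with each customer interested in one product. Chen and Trichakis (2021) analyzed static prices when customers also choose what to buy.

The best earlier rate we know of is due to Chen and Jasin (2024). For one product, they readjust the price upward only, so that no customer gains by waiting. Their loss is a power of $\log T$ with exponent above three. This leaves open whether the myopic rate $O(\log T)$ survives strategic behavior, and whether the static rate can be improved under substitution.

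### 1.2. Main contributions

We answer both questions with a policy called Linear Re-solving (LR). It assigns a quota to each product and prices the product linearly in the ratio of remaining quota to remaining time, subject to a floor. Customers may well wait under LR. Nevertheless, it loses $O(\log T)$ in every equilibrium, for a class of choice models that includes the multinomial logit (Theorem 1). No nondegeneracy of the capacity constraints is required. In the model of Chen et al. (2019), LR is within $O(\log T)$ of the optimal mechanism (Theorem 2).

The proof never computes an equilibrium. It uses only two deviations: a customer can act myopically, and she can copy a customer with a slightly different valuation.

We also determine the limit of the earlier approach. The best policy with nondecreasing prices loses $\Theta(\log^2T)$ (Propositions 4 and 5), so markdowns are necessary for the optimal rate. Finally, for linear and exponential demand, the optimal policy for myopic customers loses nothing at all from strategic behavior (Proposition 1).

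| Customers | Policy | Loss against the fluid value | Source |
|---|---|---|---|
| Myopic | Re-solving | $O(\log T)$ | Jasin (2014) |
| Strategic, no substitution | Static | $O(\sqrt T)$ | Chen et al. (2019) |
| Strategic, one product | Monotone | $O(\log^cT)$, $c>3$ | Chen and Jasin (2024) |
| Strategic, one product | Best monotone | $\Theta(\log^2T)$ | Propositions 4, 5 |
| Strategic, network with substitution | LR | $O(\log T)$, tight | Theorem 1 |

### 1.3. Other related work

Board and Skrzypacz (2016) characterize the optimal mechanism when buyers share a known discount rate. Chen and Farias (2018) obtain a constant-factor guarantee with private waiting costs.

Several of our tools come from other settings. Splitting welfare into revenue and buyer surplus is standard for posted prices (Feldman, Gravin and Lucier 2015). Bounding all equilibria through a fixed deviation is the smoothness method (Roughgarden 2015), which Hartline, Hoy and Taggart (2014) apply to revenue. Our potential calculation resembles logarithmic regret bounds for strongly convex losses (Hazan, Agarwal and Kale 2007). Our incentive arguments build on Myerson (1981) and on the integration by parts used in multidimensional screening (Rochet and Choné 1998).

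### 1.4. Notation

We write $|\cdot|$ for the Euclidean norm, $e_j$ for the $j$th unit vector, and $u^+$ for the coordinatewise positive part. Vector inequalities are coordinatewise. A sum $\sum_i$ runs over all customers, and $\sum_{\rm sales}$ runs over all sales.

## 2. Problem Formulation and Approximations

There are $J$ products and $m$ resources. One unit of product $j$ consumes the $j$th column of $A\in\mathbb R_+^{m\times J}$. Customers arrive on $[0,T]$ as a Poisson process of rate one. They have i.i.d. private types $(v,\theta)$, where $v\in\mathbb R^J$ lists valuations and $\mathbb E|v|<\infty$. The variable $\theta$ describes patience and includes any private randomization. Each customer buys at most one unit. Requests are served one at a time, and prices may change after each sale.

A customer chooses a *plan*, which is a non-anticipating rule for monitoring, buying and leaving. Her set of plans may depend on her arrival time $t$ and on $\theta$, but not on $v$. It contains the *immediate* plans, which buy or leave on arrival according to the prices then posted. Apart from this, her information and her opportunities to return are arbitrary.

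A plan produces an outcome $y$. This consists of a purchase $x\in\{0,e_1,\dots,e_J\}$, a payment $\pi$, and a record of her waiting. Her utility is
$$v\cdot x-\pi-M(\theta,v,y),$$
where the waiting cost $M$ is nonnegative and vanishes for immediate plans. Her valuation affects the outcome only through her choice of plan.

An *equilibrium* is a measurable assignment of plans to types $(t,v,\theta)$ in which each type's plan is optimal when all other customers follow the assignment. By the Mecke formula for Poisson processes, an expected sum over customers equals the integral over $t\in[0,T]$ of the expectation for a customer inserted at time $t$. We use this throughout.

Our upper bounds for LR hold in any equilibrium. Appendix A.1 shows that one exists when customers return at a finite, arbitrarily fine, set of times. The constants in our bounds do not depend on that set.

### 2.1. Asymptotic framework

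Capacities are $bT$ for a fixed vector $b$, and $T\ge2$ grows. The matrix $A$ and the valuation distribution are fixed.

### 2.2. Previous work on upper bounds

Let $d(p)$ be the vector of purchase probabilities of a myopic customer at prices $p$. Her expected surplus is
$$s(p)=\mathbb E\max\{0,\max_j(v_j-p_j)\}.$$
We assume that her best option is almost surely unique. Then $s$ is convex and $\nabla s=-d$. The fluid value is
$$V^{\rm F}=T\max\{p\cdot d(p): Ad(p)\le b\}.$$
Let $p^*>0$ be a maximizer, and put $d^*=d(p^*)$ and $s^*=s(p^*)$. We delete products with zero fluid demand, so $d^*>0$.

Under the usual assumption that revenue is concave in the demand rates, $V^{\rm F}$ bounds the revenue from myopic customers (Gallego and van Ryzin 1997). Hence no policy can guarantee more than $V^{\rm F}$ without knowing how patient customers are. We call $V^{\rm F}-\mathrm{Rev}$ the *loss*, where $\mathrm{Rev}$ is expected equilibrium revenue.

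An important special case is the *single-minded model* of Chen et al. (2019). A customer belongs to class $j$ with probability $\omega_j$. She then considers only product $j$, and $v=\nu e_j$. Given her class, $\nu$ is independent of $\theta$ and has a density $f_j$ that is positive on its support $(0,\bar\nu_j)$. Let $\bar F_j$ be its tail function. The virtual value $\varphi_j(\nu)=\nu-\bar F_j(\nu)/f_j(\nu)$ is nondecreasing, and $M$ is nondecreasing in $\nu$.

If $M$ is also concave in $\nu$, then $V^{\rm F}$ bounds the revenue of every incentive compatible and individually rational mechanism in this model. Appendix A.2 gives a short proof of this result of Chen et al.

### 2.3. Regularity assumptions

**Assumption 1.** As $u\to0$, $d(p^*+u)=d^*-Hu+O(|u|^2)$ with $H$ positive definite.

The matrix $H$ is the Hessian of $s$ at $p^*$, so it is symmetric. Its off-diagonal entries are nonpositive, because raising one price never lowers the demand for another product. The inverse of such a matrix is nonnegative with positive diagonal. Therefore
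$$w:=H^{-1}d^*>0.$$

Define the *misallocation* of a purchase by
$$R(v,x)=\max\{0,\max_j(v_j-p_j^*)\}-(v-p^*)\cdot x\ \ge0 .$$
The next assumption is used only in the general choice model.

**Assumption 2.** There are $\eta,K>0$ such that, with $a=p^*-\eta w$ and $v^\varepsilon=(1-\varepsilon)v+\varepsilon a$, the following hold for all sufficiently small $\varepsilon>0$.

1. $\mathbb E\,h(v^\varepsilon,\theta)\le(1+K\varepsilon)\,\mathbb E\,h(v,\theta)$ for every measurable $h\ge0$.
2. $M(\theta,v^\varepsilon,y)-M(\theta,v,y)\le K\varepsilon\,[M(\theta,v,y)+R(v,x)]$ for all $\theta$, $y$ and $v\not\le a$.

Part 1 holds if, given $\theta$, the valuation has a log-concave density $f_\theta$ with $\sup f_\theta/f_\theta(a)$ bounded in $\theta$. This covers logit, probit and uniform valuations, and it allows patience to be correlated with valuations. Part 2 holds for arbitrary monitoring costs that do not depend on $v$, together with discounting of the valuation or of the surplus. Appendix A.3 verifies both claims.

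## 3. Markdowns and Strategic Waiting

We begin with two classical demand models in which strategic waiting cannot hurt the seller. Let $V(n,\tau)$ be the optimal revenue from myopic customers with $n$ units of one product and time $\tau$ remaining.

**Proposition 1.** *Consider the single-minded model with one product and $C$ units. Let $\nu$ be uniform on $[0,1]$ or exponential with mean one.*

1. *The optimal policy for myopic customers earns at least $V(C,T)$ in every equilibrium.*
2. *In the exponential case with $C=bT$ an integer and $b<1/e$, we have $V^{\rm F}-V(C,T)=\frac12\log T+O(1)$.*

The proof is in Appendix B.1. In the exponential case, the smallest loss that can be guaranteed for all waiting costs is thus $\frac12\log T+O(1)$. In particular, no general guarantee can be better than logarithmic.

Part 1 relies on an affine virtual value, which aligns each customer's timing decision with the seller's objective. That alignment fails for other distributions and under substitution, so the general case needs a different argument.

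## 4. A Re-solving Policy with Logarithmic Loss

### 4.1. Definition of the LR policy

The policy has two parameters: a maximum markdown $\rho\in(0,\min_jp_j^*)$ and a gain $\kappa$.

> **Algorithm 1 (LR).**
> 1. Give product $j$ the quota $n_j=\lfloor Td_j^*\rfloor$.
> 2. When time $\tau$ remains and $n_j\ge1$, offer product $j$ at price $p_j^*+u_j$, where
> $$u_j=\max\{-\rho,\ \kappa(d_j^*-n_j/\tau)\}.$$
> At $\tau=0$, take $u_j=-\rho$.
> 3. After a sale of product $j$, reduce $n_j$ by one and reprice at once.
> 4. When $n_j=0$, close product $j$. For the analysis, set $u_j=\kappa d_j^*$.

The quotas respect the capacities because $Ad^*\le b$. Prices that clear the remaining quotas in the fluid model minimize $n\cdot p+\tau s(p)$. LR re-solves this problem in every state, with a price floor and with $s$ replaced by a separable quadratic. It is a variant of Jasin's (2014) linear correction.

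The gain is chosen large enough that the quadratic lies *below* $s$. If delayed purchases push prices down, buying on arrival then becomes attractive quickly enough to limit the delay.

### 4.2. Analysis of the LR policy

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. Fix $\rho<\min_j\min\{p_j^*,\eta w_j\}$ and a sufficiently large constant $\kappa$. In every equilibrium under LR,*
$$V^{\rm F}-\mathrm{Rev}=O(\log T).$$
*The constant depends only on the valuation distribution, $p^*$, $\eta$, $K$, $\rho$ and $\kappa$.*

The complete proof is in Appendices B.2–B.4. We describe its two steps here.

Let $S(t)$ and $D(t)$ be the expected surplus and the purchase probabilities of a myopic customer facing the menu posted at time $t$. In a given equilibrium, define
$$G=\mathbb E\sum_i\text{utility}_i-\mathbb E\int_0^TS\,dt,\qquad W=\mathbb E\sum_iM_i,\qquad \bar R=\mathbb E\sum_iR(v_i,x_i),$$
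$$N=\mathbb E\sum_jn_j(T),\qquad Q=\mathbb E\int_0^T|u|^2dt.$$
Here $G$ is the total value to customers of the option to wait. It is nonnegative because anyone can act myopically. The other four quantities are also nonnegative. They measure waiting costs, misallocation, unsold quota and price variation. The first step bounds all five at once.

**Proposition 2.** *Under Assumption 1, for sufficiently large $\kappa$, every equilibrium satisfies*
$$G+W+\bar R+\rho N+\frac{Q}{4\kappa}\ \le\ L:=\frac{J\kappa}2+(\kappa+J\rho)(2+\log T).$$

A bound on $Q$ still allows prices to be too low by $T^{-1/2}$ throughout the season, which would cost order $\sqrt T$. The second step excludes this. It shows that waiting cannot remove much demand without creating option value.

**Proposition 3.** *Under the hypotheses of Theorem 1, the vector $Y$ of total sales satisfies*
$$w\cdot\Big(\mathbb E\int_0^TD\,dt-\mathbb EY\Big)=O(G+W+\bar R+Q).$$
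*Here the $O(\cdot)$ denotes an upper bound.*

Sales never exceed $Td^*$. If prices were systematically too low, myopic demand would exceed $Td^*$ by more than Proposition 3 permits. This yields Theorem 1.

### 4.3. Comparison with the optimal mechanism

In the single-minded model, Assumption 2 is unnecessary and local smoothness suffices.

**Theorem 2.** *In the single-minded model, suppose each $f_j$ is Lipschitz near $p_j^*$. For a sufficiently small constant $\rho$ and a sufficiently large constant $\kappa$, LR loses $O(\log T)$ in every equilibrium. The constant does not depend on $M$. If $M$ is concave in $\nu$, LR is within $O(\log T)$ of the optimal dynamic mechanism.*

The proof is in Appendix B.5.

## 5. Analysis of Monotone Policies

A policy is *monotone* if its price path is nondecreasing, with closure counted as an infinite price. Under such a policy, no plan yields more than buying optimally on arrival. Myopic behavior is therefore an equilibrium for any waiting costs and any monitoring technology. We evaluate monotone policies in that equilibrium.

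Consider one product with $\lfloor bT\rfloor$ units, where $0<b<1$. Let $r(q)=q\bar F^{-1}(q)$. We assume that $r$ is concave on $[0,1]$ and twice continuously differentiable near $b$, with $r'(b)>0>r''(b)$. Capacity then binds, and $V^{\rm F}=Tr(b)$.

### 5.1. Lower bound on the loss of monotone policies

**Proposition 4.** *Every monotone policy loses $\Omega(\log^2T)$.*

A monotone seller cannot recover from slow sales. With time $\tau$ left, she must therefore aim to oversell by about $\sqrt{\tau\log\tau}$ units. Withdrawing this margin costs order $\log\tau$ each time $\tau$ halves. The proof is in Appendix C.1.

### 5.2. Upper bound on the loss of monotone policies

**Proposition 5.** *There is a monotone policy with loss $O(\log^2T)$.*

The policy uses a safety margin, as Chen and Jasin (2024) do. It re-solves on a shrinking schedule so that later epochs absorb earlier noise, a technique used by Jasin (2014) and Bumpensanti and Wang (2020). The proof is in Appendix C.2.

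## 6. Conclusion and Discussion

Strategic customers do not change the optimal order of loss in network dynamic pricing. A linear re-solving rule attains $O(\log T)$ in every equilibrium, whereas preventing waiting through monotone prices costs an extra factor of $\log T$.

Three questions remain. First, we have not proved that LR has an equilibrium under continuous monitoring, although our bounds apply to any that exists. Proposition 5 needs no such qualification. Second, under substitution our benchmark is the fluid value, and we make no comparison with mechanisms that offer lotteries or screen on patience. Third, beyond Proposition 1, we do not know whether the optimal myopic revenue can be guaranteed up to an additive constant.

## Appendix A. Additional Results

### A.1. Existence of an equilibrium

**Proposition 6.** *Let prices be a function of time and inventory. Suppose customers can return only at a finite set of times, where they are served in random order, and they observe the inventory vector at each visit. If $M$ is finite and measurable and $\theta$ lies in a standard Borel space, an equilibrium exists.*

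*Proof.* We follow the method of Milgrom and Weber (1985). Plans map finitely many observation sequences to actions, so they form a finite set $\mathcal A$. Let $\mathcal K$ be the set of measurable maps $\alpha$ from $[0,T]$ to distributions on $\mathcal A$. It is convex, and it is compact and metrizable in the weak* topology.

Suppose other customers arrive with plan $\sigma$ at rate $\alpha_\sigma(t)$. For a given arrival time and plan, each observation sequence has a probability of the form
$$e^{-T}\sum_{k\ge0}\frac1{k!}\sum_{\sigma_1,\dots,\sigma_k}\int h_k(t_1,\sigma_1,\dots,t_k,\sigma_k)\prod_{l=1}^k\alpha_{\sigma_l}(t_l)\,dt_1\cdots dt_k,$$
where $0\le h_k\le1$. The factors involve separate variables, so each term is weak* continuous in $\alpha$. The series converges uniformly. Hence each type's utility from each plan is continuous in $\alpha$.

Let $\mathcal B(\alpha)\subseteq\mathcal K$ be the set of plan frequencies induced by measurable mixed best replies to $\alpha$. It is nonempty and convex. To see that its graph is closed, let $\alpha^k\to\alpha$ and take a weak* convergent subsequence of best replies to $\alpha^k$. A plan that is suboptimal for a type at $\alpha$ is eventually unused by that type. So the limit is a best reply almost everywhere.

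The Kakutani–Fan–Glicksberg theorem gives a fixed point. Adjusting plans on a null set makes every type's plan optimal. ∎

### A.2. The fluid value bounds every mechanism

Consider the single-minded model with $M$ concave in $\nu$. Fix an arrival time, a class and $\theta$. Let $q(\nu)$ be the allocation probability and $U(\nu)\ge0$ the utility under an incentive compatible, individually rational mechanism.

Let $M'$ be the right derivative of $M$ in $\nu$, so that $0\le\nu M'\le M$. Put $z(\nu)=q(\nu)-\mathbb EM'$. Incentive compatibility and concavity give
$$U(\nu')\ge U(\nu)+(\nu'-\nu)z(\nu).$$
So $U$ is convex with subgradient $z$, and $U(\nu)\ge\int_0^\nu z^+$. The expected payment is
$$\nu q-\mathbb EM-U\ \le\ \nu z^+-\int_0^\nu z^+ .$$
Averaged over $\nu$, the right side equals $\mathbb E[\varphi_jz^+]$. Since $\varphi_j$ is nondecreasing and $0\le z^+\le1$, this is at most $r_j(\mathbb Ez^+)$, where $r_j(q)=q\bar F_j^{-1}(q)$ is concave.

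Let $\bar z_j$ be the average of $z^+$ over class $j$. Jensen's inequality bounds revenue by $T\sum_j\omega_jr_j(\bar z_j)$. Because $z^+\le q$, the rates $\omega_j\bar z_j$ are feasible in the fluid problem. Revenue is therefore at most $V^{\rm F}$. ∎

### A.3. Verifying Assumption 2

If $f_\theta$ is log-concave, then
$$f_\theta(v^\varepsilon)\ge f_\theta(v)^{1-\varepsilon}f_\theta(a)^\varepsilon\ge f_\theta(v)\big(f_\theta(a)/\sup f_\theta\big)^\varepsilon.$$
The density of $v^\varepsilon$ is therefore at most $(1-\varepsilon)^{-J}(\sup f_\theta/f_\theta(a))^\varepsilon f_\theta$. This gives part 1.

Next suppose $M$ depends on $v$ only through the valuation $v_j$ of the purchased product, and is nondecreasing and $K$-Lipschitz in it. If $v_j\ge a_j$, passing to $v^\varepsilon$ does not raise $M$. Otherwise it raises $M$ by at most
$$K\varepsilon(a_j-v_j)\le K\varepsilon(p_j^*-v_j)\le K\varepsilon R(v,x).$$
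This gives part 2. Examples are any cost independent of $v$, plus $(1-\delta)v_j^+$ or $(1-\delta)(v_j-\pi)^+$ for a discount factor $\delta=\delta(\theta,y)\in[0,1]$.

## Appendix B. Proofs for Sections 3 and 4

Lemmas 1–3 are stated and proved in Appendix D.

### B.1. Proof of Proposition 1

Here $\varphi(\nu)=\alpha\nu-1$, with $\alpha=2$ in the uniform case and $\alpha=1$ in the exponential case. Let $\Delta=V(n,\tau)-V(n-1,\tau)$. By the optimality equation of Gallego and van Ryzin (1994), the optimal price is $P=(\Delta+1)/\alpha$, and
$$\partial_\tau V=\max_p\,(p-\Delta)\bar F(p)=\alpha\,s(P),\qquad V(0,\tau)=V(n,0)=0.$$
Follow $V$ along any sales path. It falls at rate $\alpha S$ between sales and by $\Delta$ at each sale, and it ends at zero. Thus
$$V(C,T)=\alpha\int_0^TS\,dt+\sum_{\rm sales}\Delta.$$
At a sale, $\varphi(\nu)=\alpha(\nu-\pi)+\Delta$. Using Lemma 3, then $\alpha\ge1$, and then the option to act myopically, we obtain
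$$\mathrm{Rev}\ge\alpha\,\mathbb E\sum_i(\nu_ix_i-\pi_i-M_i)+\mathbb E\sum_{\rm sales}\Delta\ge\alpha\,\mathbb E\int_0^TS\,dt+\mathbb E\sum_{\rm sales}\Delta=V(C,T).$$

In the exponential case, $V(C,T)=\log\sum_{k=0}^C(T/e)^k/k!$ (Gallego and van Ryzin 1994). The sum lies between its last term and $1/(1-be)$ times that term. Stirling's formula gives
$$V(C,T)=C\log(T/C)-\tfrac12\log T+O(1),$$
while $V^{\rm F}=C\log(T/C)$. ∎

### B.2. Proof of Proposition 2

Let $\bar u=\mathbb E\int_0^Tu\,dt$. Let $X=\mathbb E\sum_{\rm sales}u_j$, where each term is the price deviation paid at that sale. Summing Lemma 2 over products and using $\sum_jd_j^*\le1$ gives
$$X-d^*\cdot\bar u+\frac Q{2\kappa}\ge\rho N-L.\tag{1}$$

A customer's utility equals $\max\{0,\max_j(v_j-p_j^*)\}$ minus her misallocation, her waiting cost, and the price deviation she pays. Summing over customers,
$$G+\mathbb E\int_0^TS\,dt=Ts^*-\bar R-W-X.$$
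By Lemma 1,
$$\mathbb E\int_0^TS\,dt\ge Ts^*-d^*\cdot\bar u+\frac{3Q}{4\kappa}.$$
Therefore
$$G+W+\bar R+\frac Q{4\kappa}+\Big(X-d^*\cdot\bar u+\frac Q{2\kappa}\Big)\le0.$$
Substituting (1) completes the proof. ∎

### B.3. Proof of Proposition 3

Fix an arrival time $t$. For type $(v,\theta)$, let $U$, $q$ and $\bar M$ be her expected utility, purchase vector and waiting cost in equilibrium. Let $U^0(v)$ and $q^0(v)$ be her expected utility and purchase vector if she acts myopically. All of these are averaged over the state she finds. Put $g=U-U^0\ge0$. Since $R$ is affine in $x$, her expected misallocation is $R(v,q)$.

We claim that
$$U(v^\varepsilon,\theta)\ge U(v,\theta)+\varepsilon(a-v)\cdot q-K\varepsilon\,[\bar M+R(v,q)].\tag{2}$$
If $v\not\le a$, let type $v^\varepsilon$ copy the plan of type $v$, and apply part 2 of Assumption 2. If $v\le a$, then every posted price exceeds the corresponding valuation, because $\rho<\eta w_j$. In that case $q=0$ and $U(v,\theta)=0$, so (2) follows from $U(v^\varepsilon,\theta)\ge0$.

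The type $(v,\theta)$ is independent of the state on arrival, and the myopic choice is almost surely unique. Dominated convergence therefore gives
$$\mathbb EU^0(v^\varepsilon)=\mathbb EU^0(v)+\varepsilon\,\mathbb E[(a-v)\cdot q^0]+o(\varepsilon).\tag{3}$$
Part 1 of Assumption 2 gives $\mathbb Eg(v^\varepsilon,\theta)\le(1+K\varepsilon)\mathbb Eg(v,\theta)$. Combine this with (2) and (3), divide by $\varepsilon$, and let $\varepsilon\to0$:
$$\mathbb E[(a-v)\cdot(q-q^0)]\le K\,\mathbb E[g+\bar M+R(v,q)].$$
Since $a=p^*-\eta w$,
$$(a-v)\cdot(q-q^0)=\eta\,w\cdot(q^0-q)+R(v,q)-R(v,q^0).$$
Dropping the nonnegative term $R(v,q)$, we find
$$\eta\,w\cdot\mathbb E(q^0-q)\le K\,\mathbb E[g+\bar M+R(v,q)]+\mathbb ER(v,q^0).\tag{4}$$

Given the state, a myopic customer has expected misallocation $s^*-S-u\cdot D$. By Lemma 1, this is at most $u\cdot(d^*-D)$, which is $O(|u|^2)$.

Finally, integrate (4) over $t$. The left side becomes $\eta\,w\cdot(\mathbb E\int_0^TD\,dt-\mathbb EY)$. The right side is at most $K(G+W+\bar R)+O(Q)$. ∎

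### B.4. Proof of Theorem 1

By Proposition 2, each of $G,W,\bar R,N,Q$ is $O(\log T)$. By Lemma 1,
$$\big|H\bar u-\big(Td^*-\mathbb E\textstyle\int_0^TD\,dt\big)\big|=O(Q).$$
Recall that $d^*=Hw$, that $H$ is symmetric, that $w>0$, and that $Y\le Td^*$. Together with Proposition 3, these give
$$d^*\cdot\bar u=w\cdot H\bar u\ge w\cdot\Big(\mathbb EY-\mathbb E\int_0^TD\,dt\Big)-O(Q)\ge-O(\log T).$$
Inequality (1) now yields $X\ge-O(\log T)$. Also, $Y_j\ge Td_j^*-1-n_j(T)$. Hence
$$\mathrm{Rev}=p^*\cdot\mathbb EY+X\ge Tp^*\cdot d^*-(J+N)\max_jp_j^*-O(\log T)=V^{\rm F}-O(\log T).\qquad∎$$

### B.5. Proof of Theorem 2

Assumption 1 holds with $H=\mathrm{diag}(\omega_jf_j(p_j^*))$, so Proposition 2 applies. Let $c_j=\varphi_j(p_j^*)$. Choose $\rho$ so that $\varphi_j$ is Lipschitz on $[p_j^*-\rho,p_j^*+\rho]$ for every $j$. Above this interval, $c_j\le\varphi_j(\nu)\le\nu$. So there is a constant $K'$ with
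$$|\varphi_j(\nu)-c_j|\le K'|\nu-p_j^*|\qquad\text{for }\nu\ge p_j^*-\rho.$$

For a class-$j$ customer, write $x\in\{0,1\}$ for her purchase and put $x^*=\mathbf 1\{\nu>p_j^*\}$. Then $R=|\nu-p_j^*|\,|x-x^*|$. If $\nu<p_j^*-\rho$, she never buys in equilibrium, so $x=x^*=0$. In all cases,
$$(\varphi_j-c_j)x\ge(\varphi_j-c_j)x^*-K'R.$$
Moreover, $\omega_j\mathbb E[(\varphi_j-c_j)x^*]=(p_j^*-c_j)d_j^*$. Lemma 3 gives
$$\mathrm{Rev}\ge\sum_j\big[c_j\mathbb EY_j+T(p_j^*-c_j)d_j^*\big]-K'\bar R-W\ge V^{\rm F}-(J+N)\max_j|c_j|-K'\bar R-W.$$
Proposition 2 bounds the error by $O(\log T)$. The comparison with mechanisms follows from Appendix A.2. ∎

## Appendix C. Proofs for Section 5

Write $c=r'(b)>0$.

### C.1. Proof of Proposition 4

Concavity and $r''(b)<0$ give a constant $\mu>0$ such that
$$r(q)\le r(b)+c(q-b)-\mu(q-b)^2\qquad\text{on }[0,1].$$
Let $\lambda_t$ be the sales intensity, which is nonincreasing. Let $n_t$ be $bT$ minus the sales up to time $t$. The loss $\ell$ satisfies
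$$\ell\ge\mu\,\mathbb E\int_0^T(\lambda_t-b)^2dt+c\,\mathbb En_T.\tag{5}$$
We may assume $\ell\le\log^2T$, since otherwise there is nothing to prove.

Fix $\tau\in[\sqrt T,T]$ and put $t=T-\tau$. Define
$$Z=\lambda_t\tau-n_t,\qquad \gamma=\sqrt b/4,\qquad \zeta=\gamma\sqrt{\tau\log\tau}.$$
We first show that $\mathbb P(Z\ge\zeta)\ge1/2$ for large $T$, uniformly in $\tau$.

If $\lambda_t<b/2$, the integral in (5) is at least $\tau b^2/4$. This event therefore has probability $O(\log^2T/\sqrt T)$.

Now consider the event $E=\{\lambda_t\ge b/2,\ Z<\zeta\}$. Given the history $\mathcal F_t$, later sales are at most the number $\Pi$ of later arrivals willing to pay the current price. This number is Poisson with mean $\lambda_t\tau$. On $E$, the inequality $\Pi\le\lambda_t\tau-2\zeta$ forces $n_T\ge\zeta$. Also on $E$, we have $(2\zeta)^2/(\lambda_t\tau)\le\frac12\log\tau$.

The Berry–Esseen theorem bounds the error in the normal approximation of $\Pi$ by $O(\tau^{-1/2})$. With $\Phi$ the standard normal distribution function, on $E$ and for large $T$,
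$$\mathbb P(n_T\ge\zeta\mid\mathcal F_t)\ge\Phi\Big(-\sqrt{\tfrac12\log\tau}\Big)-O(\tau^{-1/2})\ge\tau^{-1/3}.$$
Thus $\mathbb En_T\ge\gamma\tau^{1/6}\mathbb P(E)$. By (5), $\mathbb P(E)=O(T^{-1/12}\log^2T)$. This proves the claim.

Next, the quantity
$$\mathbb E\Big[\int_t^T(\lambda_t-\lambda_{t'})\,dt'\,\Big|\,\mathcal F_t\Big]=Z+\mathbb E[n_T\mid\mathcal F_t]$$
is nonnegative by monotonicity, and it is at least $Z$. Its mean is therefore at least $\mathbb EZ^+\ge\zeta/2$. With $h(\tau)=\mathbb E\lambda_{T-\tau}-b$, this reads
$$h(\tau)-\frac1\tau\int_0^\tau h\ \ge\ \frac\gamma2\sqrt{\frac{\log\tau}\tau}.$$
Hardy's inequality states that the running average of $h$ has $L^2$ norm at most $2\|h\|_2$. Hence
$$9\int_0^Th^2\ge\frac{\gamma^2}4\int_{\sqrt T}^T\frac{\log\tau}\tau\,d\tau=\frac{3\gamma^2}{32}\log^2T.$$
By (5) and Jensen's inequality, $\ell\ge\mu\int_0^Th^2\ge\mu\gamma^2\log^2T/96$. ∎

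### C.2. Proof of Proposition 5

Let $\tau_k=2^{-k}T$ and $\beta_k=12\sqrt{\tau_k\log\tau_k}$. Epoch $k=0,1,\dots$ starts with time $\tau_k$ remaining and lasts $\tau_k/2$. With inventory $n_k$, post the price whose demand rate is
$$\lambda_k=(n_k+\beta_k)/\tau_k.$$
Let $Z_k$ be the Poisson demand in this epoch, and put $\xi_k=Z_k-\lambda_k\tau_k/2$. Call the epoch *good* if $|\xi_k|\le\beta_k/4$. Run epoch $k$ only if all earlier epochs were good and $\tau_k\ge\tau^*$, where $\tau^*$ is a large constant. Otherwise close permanently. Also close on a stockout.

After a good epoch with no lost sales,
$$\lambda_k-\lambda_{k+1}=\frac{\beta_k-\beta_{k+1}+\xi_k}{\tau_{k+1}}\in\Big[0,\frac{5\beta_k}{2\tau_k}\Big],$$
because $\beta_{k+1}\le\beta_k/\sqrt2$. So the policy is monotone.

We have $|\lambda_0-b|\le(\beta_0+1)/T$. Summing the increments gives, in every epoch that is run,
$$|\lambda_k-b|=O\big(\sqrt{\log\tau_k/\tau_k}\big),$$
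with a constant independent of $\tau^*$. For large $\tau^*$, the rates therefore stay near $b$ and the prices are bounded. A good epoch also has
$$n_k-Z_k\ge\lambda_k\tau_k/2-5\beta_k/4>0,$$
so it loses no sales. This justifies the preceding steps by induction on $k$.

Bernstein's inequality shows that an epoch is bad with conditional probability at most $\tau_k^{-4}$. By Cauchy–Schwarz, the expected number of sales lost in epoch $k$ is $O(1/\tau_k)$. These terms sum to $O(1)$.

Ignoring lost sales, the conditional expected revenue of epoch $k$ is
$$\frac{\tau_k}2r(\lambda_k)\ge\frac{\tau_k}2\,(r(b)-cb)+c\,\mathbb E[Z_k\mid\text{past}]-O(\log\tau_k).\tag{6}$$
Let $k^*$ be the last epoch that is run. Then $\mathbb E\tau_{k^*}\le2\tau^*+\sum_k\tau_k^{-3}=O(1)$, where the sum is over $k$ with $\tau_k\ge\tau^*$. The epochs that are run have total length $T-\tau_{k^*}/2$. Their total demand is at least $n_0-n_{k^*}\ge bT-1-\tau_{k^*}$.

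Summing (6) over the $O(\log T)$ epochs gives $\mathrm{Rev}\ge Tr(b)-O(\log^2T)$. ∎

## Appendix D. Lemmas

**Lemma 1.** *Under Assumption 1 and for sufficiently large $\kappa$, every state of LR satisfies*
$$S\ge s^*-d^*\cdot u+\frac3{4\kappa}|u|^2.$$
*Moreover, $|D-d^*+Hu|$ and $|u\cdot(d^*-D)|$ are $O(|u|^2)$, uniformly over states.*

*Proof.* Take $\kappa\ge1$. Let $d_{\min}=\min_jd_j^*$ and $\Lambda=4(s^*+\rho+J\rho^2)$. Since $-\rho\le u_j\le\kappa d_j^*$,
$$\frac3{4\kappa}|u|^2\le\frac34\,d^*\cdot u^++J\rho^2.$$

First suppose $d^*\cdot u^+\ge\Lambda$. Using $S\ge0$,
$$S-s^*+d^*\cdot u\ge d^*\cdot u^+-\rho-s^*\ge\tfrac34\,d^*\cdot u^++J\rho^2,$$
which proves the inequality in this case.

Now suppose $d^*\cdot u^+<\Lambda$. If $\kappa\ge\Lambda/d_{\min}^2$, no product is closed, so $S=s(p^*+u)$. Also, $|u|\le\Lambda/d_{\min}+\rho\sqrt J$, a radius independent of $\kappa$. The function
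$$B(u)=s(p^*+u)-s^*+d^*\cdot u$$
is convex and equals $\frac12u^\top Hu+O(|u|^3)$ near zero. It is therefore at least $\mu|u|^2$ on that ball, for some $\mu>0$. Taking $\kappa\ge1/\mu$ proves the inequality.

For the last two bounds, note that no product is closed when $|u|$ is small, so Assumption 1 applies. When $|u|$ is bounded away from zero, both bounds follow from $|D-d^*|\le2$. ∎

**Lemma 2.** *For each product $j$ and every sequence of sales under LR,*
$$\sum_{\text{sales of }j}u_j-d_j^*\int_0^Tu_j\,dt+\frac1{2\kappa}\int_0^Tu_j^2\,dt\ \ge\ \rho\,n_j(T)-\frac\kappa2-(\kappa d_j^*+\rho)(2+\log T).$$

*Proof.* Drop the index $j$. For real $n\ge0$ and $\tau>0$, define
$$\Psi(n,\tau)=\min_{u\ge-\rho}\Big\{(n-d^*\tau)u+\frac{\tau u^2}{2\kappa}\Big\}.$$
The minimizer is the deviation $u(n,\tau)$ used by LR. Hence $\partial_n\Psi=u$ and $\partial_\tau\Psi=-d^*u+u^2/(2\kappa)$. The function extends continuously to $\Psi(n,0)=-\rho n$. Its initial value is at least $-\kappa/(2T)\ge-\kappa/2$.

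Between sales, $\Psi$ changes at rate $d^*u-u^2/(2\kappa)$. A sale at $\tau=0$ changes it by exactly $\rho=-u$. Since $u(n,\tau)$ is nonincreasing in $n$, a sale at inventory $n$ and $\tau>0$ changes it by
$$-\int_{n-1}^nu(z,\tau)\,dz\ge-u(n,\tau)-\epsilon_n,\qquad\text{where }\epsilon_n=u(n-1,\tau)-u(n,\tau).$$

We always have $\epsilon_n\le\kappa/\tau$ and $\epsilon_n\le\kappa d^*+\rho$. If $\epsilon_n>0$, then $u(n-1,\tau)>-\rho$, which means $\kappa(n-1)/\tau<\kappa d^*+\rho$. So $\epsilon_n\le(\kappa d^*+\rho)/(n-1)$ for $n\ge2$.

Each inventory level produces at most one sale, and the initial quota is at most $T$. The errors thus sum to at most $(\kappa d^*+\rho)(2+\log T)$. Adding up the changes in $\Psi$, whose final value is $-\rho\,n(T)$, proves the lemma. ∎

**Lemma 3.** *In the single-minded model with nonnegative prices, every equilibrium satisfies*
$$\mathrm{Rev}\ge\mathbb E\sum_i\big(\varphi_{j(i)}(\nu_i)x_i-M_i\big),$$
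*where $j(i)$ is customer $i$'s class and $x_i\in\{0,1\}$ indicates a purchase.*

*Proof.* Fix an arrival time, a class and $\theta$. Let $U(\nu)$ be the equilibrium utility and $q(\nu)$ the purchase probability. Note that $0\le U(\nu)\le\nu$.

Type $\nu-h$ can copy type $\nu$ at no greater waiting cost. Hence
$$U(\nu)-U(\nu-h)\le h\,q(\nu)\le h\qquad\text{for }0<h\le\nu.$$
Integrate the first inequality over $\nu\in[h,\nu_0]$ and divide by $h$. On $[\nu_0-h,\nu_0]$ we have $U\ge U(\nu_0)-h$, and on $[0,h]$ we have $U\le h$. It follows that $U(\nu_0)\le\int_0^{\nu_0}q+2h$. Letting $h\to0$ gives $U(\nu)\le\int_0^\nu q$.

The expected payment is therefore at least $\nu q(\nu)-\int_0^\nu q-\mathbb EM$. By Fubini's theorem, the average over $\nu$ of the first two terms is $\mathbb E[\varphi_j(\nu)q(\nu)]$. Summing over customers completes the proof. ∎
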